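\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\title{A short proof of an upper bound on $k$-neighborly families of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n(k,d)$ be the largest number of $d$-dimensional axis-parallel boxes in $\mathbb{R}^d$ any two of which meet in dimension between $d-k$ and $d-1$. Cheng, Wang, Xu and Yip derived an upper bound on $n(k,d)$ from Kleitman's diameter theorem by optimizing a weighted count. We give a short proof of the same bound, for all $1\le k\le d-1$, that assumes no outside result. The optimization is replaced by one geometric series, and Kleitman's inequality is read off from Descartes' rule of signs.
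\end{abstract}

\section{Introduction}\label{sec:intro}

By a \emph{standard box} we mean a product of $d$ closed intervals, each of finite positive length. A family of such boxes is \emph{$k$-neighborly} if $d-k\le\dim(K\cap K')\le d-1$ for all distinct members $K,K'$, and $n(k,d)$ denotes the largest size of such a family. Zaks~\cite{Zaks} deduced $n(1,d)=d+1$ from the Graham--Pollak theorem~\cite{GP}. The problem for general $k$ is due to Alon~\cite{Alon}, who proved that $n(k,d)=\Theta(d^k)$ for fixed $k$. Huang and Sudakov sharpened his upper bound.

\begin{theorem}[\cite{HS}]
If $1\le k\le d$, then $n(k,d)\le 1+\sum_{i=1}^{k}2^{i-1}\binom{d}{i}$.
\end{theorem}

When $k$ is close to $d$, this is weaker than the trivial bound $2^d$. Alon, Grytczuk, Kisielewicz and Przes\l awski reached that range by applying Kleitman's theorem~\cite{Kleitman} on subsets of $\{0,1\}^d$ of bounded diameter.

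\begin{theorem}[{\cite[Theorem 1]{AGKP}}]
If $k,i\ge1$ and $k+2i-2\le d-1$, then
\[
n(k,d)\le 2^{d-i}+\sum_{j=0}^{\lceil k/2\rceil+i-1}\binom{d}{j}.
\]
\end{theorem}

Cheng, Wang, Xu and Yip~\cite{CWXY} strengthened this estimate. Their main theorem involves the sizes of Kleitman's extremal sets, written $|B_r^{(d)}|$ in~\cite{CWXY}. With $d$ fixed, we denote these numbers by
\[
b_r:=\begin{cases}
\sum_{i=0}^{t}\binom{d}{i} & \text{if } r=2t,\\[3pt]
2\sum_{i=0}^{t}\binom{d-1}{i} & \text{if } r=2t+1.
\end{cases}
\]

\begin{theorem}[{\cite[Theorem 1.4]{CWXY}}]\label{thm:main}
Suppose that $1\le k\le d-1$. For even $d-k$,
\[
n(k,d)\le\sum_{j=0}^{\frac{d-k-2}{2}}\bigg(\frac{1}{2^{j+1}}-\frac{1}{2^{d-k-j}}\bigg)b_{k+2j}+2^{\frac{d+k}{2}},
\]
and for odd $d-k$,
\[
n(k,d)\le\sum_{j=0}^{\frac{d-k-3}{2}}\bigg(\frac{1}{2^{j+1}}-\frac{1}{2^{d-k-j}}\bigg)b_{k+2j}+\frac{b_{d-1}}{2^{\frac{d-k+1}{2}}}+2^{\frac{d+k-1}{2}}.
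\]
\end{theorem}

The bound is exact for $k=d-1$, and its integer part gives $n(2,4)=9$, $n(3,5)=18$ and $n(4,6)=37$; see~\cite{CWXY}. By a construction of Grytczuk, Kisielewicz and Przes\l awski~\cite{GKP}, it is also asymptotically sharp when $d-k$ is fixed.

In this note we give a short, self-contained proof of Theorem~\ref{thm:main}. It simplifies both the counting in~\cite{CWXY} and the theorem on which that counting depends. We write the size of the family as a single series whose tail is controlled by its first terms, so that nothing has to be optimized. We then bound those first terms by Kleitman's inequality, which we prove by counting the sign changes of one polynomial. Section~\ref{sec:comparison} specifies the ideas that we take from~\cite{AGKP,CWXY} and from Huang, Klurman and Pohoata~\cite{HKP}.

\medskip
\noindent\textbf{Notations.}
For $\bx\in\{0,1\}^d$, we write $|\bx|$ for the number of ones in $\bx$, and we call $\boldsymbol{1}-\bx$ the \emph{antipode} of $\bx$. A binomial coefficient with a negative lower index is zero.

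\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} encodes boxes as vectors and proves the diameter inequality. Section~\ref{sec:bound} proves Theorem~\ref{thm:main} and compares the argument with earlier ones. Section~\ref{sec:conclusion} records some by-products.

\section{Preliminaries}\label{sec:prelim}

The symbol $*$ is called a \emph{joker}. For $\bu,\bv\in\{0,1,*\}^d$, let $d_H(\bu,\bv)$ be the number of indices $i$ with $\{u_i,v_i\}=\{0,1\}$. On $\{0,1\}^d$ this is the Hamming distance. The next two statements are standard, and we include their usual proofs.

\begin{prop}[\cite{Alon,AGKP}]\label{prop:code}
For every $k$-neighborly family $\mathcal{F}$ of standard boxes in $\mathbb{R}^d$, there is a set $U\subseteq\{0,1,*\}^d$ of size $|\mathcal{F}|$ with $1\le d_H(\bu,\bv)\le k$ for all distinct $\bu,\bv\in U$.
\end{prop}

\begin{proof}
The $i$-th sides of the boxes intersect pairwise, so they share a point $c_i$. Encode a box by the vector whose $i$-th entry is $0$, $1$ or $*$ according as $c_i$ is the right endpoint, the left endpoint or an interior point of its $i$-th side. Two $i$-th sides meet in a single point exactly when their symbols are $0$ and $1$. Hence boxes encoded by $\bu$ and $\bv$ meet in dimension $d-d_H(\bu,\bv)$.
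\end{proof}

\begin{lemma}[Descartes' rule of signs at $z=1$]\label{lem:Descartes}
If the nonzero coefficients of a real polynomial $P\ne0$, listed by degree, change sign $\ell$ times, then $(1-z)^{\ell+1}$ does not divide $P$.
\end{lemma}

\begin{proof}
If $\ell=0$, then $P(1)\ne0$. Otherwise take a real $c$ strictly between the degrees of two consecutive nonzero terms of opposite signs. Passing to $zP'-cP$ multiplies the coefficient of $z^i$ by $i-c$. This removes exactly one sign change and lowers the order of vanishing at $1$ by at most one, so induction applies.
\end{proof}

The lemma gives a quick proof of the diameter inequality.

\begin{theorem}[\cite{Kleitman}]\label{thm:diameter}
Let $1\le r\le d-1$. If $A\subseteq\{0,1\}^d$ and $d_H(\bx,\by)\le r$ for all $\bx,\by\in A$, then $|A|\le b_r$.
\end{theorem}

\begin{proof}
Put $p=\lfloor r/2\rfloor$, $q=r-1-p$ and
\[
L=\{p,\,p-2,\,p-4,\ldots\}\cup\{d-q,\,d-q+2,\,d-q+4,\ldots\}.
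\]
The number of $\bs\in\{0,1\}^d$ with $|\bs|\in L$ is $\sum_{j\ge0}\binom{d}{p-2j}+\sum_{j\ge0}\binom{d}{q-2j}=b_r$. This equality is immediate for even $r$, where $q=p-1$, and follows from Pascal's rule for odd $r$, where $q=p$.

Suppose that $|A|>b_r$. As there are more unknowns than equations, some nonzero $f\colon A\to\mathbb{R}$ satisfies
\[
\widehat f(\bs):=\sum_{\bx\in A}f(\bx)(-1)^{\bx\cdot\bs}=0\qquad\text{whenever }|\bs|\in L.
\]
Expanding the square and summing over each coordinate of $\bs$ separately gives
\begin{equation}\label{eq:P}
P(z):=\sum_{\bs\in\{0,1\}^d}\widehat f(\bs)^2(-z)^{|\bs|}
=\sum_{\bx,\by\in A}f(\bx)f(\by)\,(1+z)^{d_H(\bx,\by)}(1-z)^{d-d_H(\bx,\by)}.
\end{equation}
The second sum shows that $(1-z)^{d-r}$ divides $P$ and that $P(-1)=2^d\sum_{\bx}f(\bx)^2\ne0$.

The first sum shows that the coefficient of $z^i$ is zero or has sign $(-1)^i$, and that it is zero for $i\in L$. So all terms of degree at most $p+1$ have sign $(-1)^{p+1}$, and all terms of degree at least $d-q-1$ have sign $(-1)^{d-q-1}$. Thus $P$ has at most $(d-q-1)-(p+1)=d-r-1$ sign changes, contradicting Lemma~\ref{lem:Descartes}.
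\end{proof}

\section{The upper bound on $n(k,d)$}\label{sec:bound}

Fix $U$ as in Proposition~\ref{prop:code} and put $m=d-k\ge1$. A member of $U$ with $t$ jokers \emph{covers} the $2^t$ binary vectors obtained by filling in its jokers. For each integer $j$, let $A_j$ be the set of binary vectors covered by members of $U$ with at most $j$ jokers, and let $a_j=|A_j|$. In particular, $a_j=0$ for $j<0$.

\begin{claim}\label{claim:series}
$\displaystyle |U|=\sum_{j=0}^{\infty}\frac{a_j}{2^{j+1}}$.
\end{claim}

\begin{poc}
Distinct members of $U$ have positive distance, so they cover disjoint sets. A member with $t$ jokers therefore contributes $\sum_{j\ge t}2^t/2^{j+1}=1$ to the right-hand side.
\end{poc}

\begin{claim}\label{claim:bounds}
We have $a_j\le b_{k+2j}$ for $0\le j<m/2$, and $a_j+a_{m-1-j}\le2^d$ for every $j$.
\end{claim}

\begin{poc}
If $\bu$ covers $\bx$ and $\bv$ covers $\by$, then outside the joker positions of $\bu$ and $\bv$, the vectors $\bx$ and $\by$ differ in $d_H(\bu,\bv)\le k$ places. Hence $d_H(\bx,\by)\le k+i+j$ for all $\bx\in A_i$ and $\by\in A_j$. For $i=j$, Theorem~\ref{thm:diameter} gives the first inequality. For $i=m-1-j$ these distances are less than $d$, so $A_j$ avoids the $a_i$ antipodes of the vectors in $A_i$. This gives the second.
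\end{poc}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $h=\lceil m/2\rceil$. In Claim~\ref{claim:series}, apply $a_j\le2^d-a_{m-1-j}$ to every term with $j\ge h$:
\begin{equation}\label{eq:main}
|U|\le\sum_{j=0}^{h-1}\frac{a_j}{2^{j+1}}+\sum_{j=h}^{\infty}\frac{2^d-a_{m-1-j}}{2^{j+1}}
=\sum_{j=0}^{h-1}\frac{a_j}{2^{j+1}}-\sum_{j=0}^{\lfloor m/2\rfloor-1}\frac{a_j}{2^{m-j}}+2^{d-h}.
\end{equation}
Every index in the last expression satisfies $j<m/2$, that is, $j+1\le m-j$. So each $a_j$ has a nonnegative total coefficient, and Claim~\ref{claim:bounds} lets us replace it by $b_{k+2j}$.

The result is the stated bound. Indeed, $d-h=\lfloor(d+k)/2\rfloor$, and the two sums have the same range, except that for odd $m$ the first has the additional term $b_{d-1}/2^{(m+1)/2}$.
\end{proof}

\subsection{Comparison with earlier proofs}\label{sec:comparison}

The distance estimate in Claim~\ref{claim:bounds} and the application of Kleitman's theorem to $A_j$ appear in~\cite{AGKP,CWXY}. The use of antipodes to gain the negative terms is due to~\cite{CWXY}. There, a point covered by a member with $t$ jokers receives weight $2^{-t}$, and Claim~\ref{claim:series} is a cumulative form of this weighted count.

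The proof in~\cite{CWXY} chooses a cut-off and splits the cube into the joker classes up to the cut-off, their antipodal images and a remainder. It maximizes the weight of an antipodal pair in each part, sums by parts, and optimizes the cut-off by a monotonicity computation. Odd $d-k$ requires a further estimate and comparison. Here all of these steps are replaced by substituting the one inequality $a_j+a_{m-1-j}\le2^d$ in~\eqref{eq:main}.

Both~\cite{AGKP} and~\cite{CWXY} quote Theorem~\ref{thm:diameter} without proof. The classical route to it uses compression and Katona's intersection theorem~\cite{Katona}. Our proof is closest to the spectral proof of Huang, Klurman and Pohoata~\cite{HKP}; see also Zhao and Ge~\cite{ZG} for a related Fourier argument. The levels in $L$ are the ones that arise in~\cite{HKP}, and our dimension count is the one underlying the Cvetkovi\'c inertia bound used there. Identity~\eqref{eq:P} is a form of the MacWilliams identity~\cite[Chapter 5]{MS}. The proof in~\cite{HKP} constructs a weighted adjacency matrix for each parity of $r$ and finds the signs of its eigenvalues from power series expansions. With Descartes' rule, no matrix has to be found and no eigenvalue has to be estimated.

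\section{Concluding remarks}\label{sec:conclusion}

Other known bounds also follow from~\eqref{eq:main}. For $j<m/2$ we have $A_j\subseteq A_{m-1-j}$, so the second inequality of Claim~\ref{claim:bounds} gives $a_j\le2^{d-1}$. Substituting this in~\eqref{eq:main} yields
\[
n(k,d)\le2^{d-1}+2^{k-1}.
\]
This is the upper bound that~\cite{GKP} shows to be asymptotically sharp for fixed $d-k$, and its derivation does not use Theorem~\ref{thm:diameter}.

The refinement~\cite[Theorem 1.5]{CWXY} follows by the case distinction made in that paper. If $a_0=0$, the terms with $j=0$ drop out of~\eqref{eq:main}. Otherwise $U$ contains a binary vector $\bx$, every member of $U$ covers a point within distance $k$ of $\bx$, and so $|U|\le\sum_{i=0}^k\binom di$.

We have not reproved the exact values of $n(3,6)$, $n(5,7)$ and $n(6,8)$, which are obtained in~\cite{CWXY} by a separate argument based on Frankl's stability theorem~\cite{Frankl}. It would be interesting to know whether the polynomial in~\eqref{eq:P} also yields stability.

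\end{document}
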